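# A short proof of the generation theorem for strongly coupled Schrödinger operators in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli, Lorenzi and Mangino proved that certain elliptic systems, coupled at second order and with an unbounded matrix potential $V$, generate analytic semigroups on $L^p(\mathbb R^d;\mathbb C^m)$ for all $1<p<\infty$, with domain $\{u\in W^{2,p}:Vu\in L^p\}$. Their proof uses bounded imaginary powers and a noncommutative Dore–Venni theorem. We derive the full theorem from Mikhlin's multiplier theorem and one localization on a grid of equal cubes. The argument covers their two alternative hypotheses at once. It needs neither the commutation of $V$ with the diffusion matrices nor second derivatives of $V$.

## 1. Introduction

We write $(\cdot,\cdot)$ for the inner product of $\mathbb C^m$, and $|\cdot|$ for the Euclidean norm and the operator norm. The spaces $L^p$ and $W^{2,p}$ consist of functions $\mathbb R^d\to\mathbb C^m$, and $1<p<\infty$ throughout. Given $m\times m$ matrix functions $Q^{hk}$ and $V$, set

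$$
Au=\sum_{h,k=1}^d Q^{hk}D_{hk}u-Vu,\qquad \mathcal D_p=\{u\in W^{2,p}:Vu\in L^p\}.
$$

We always assume the following.

**(Q)** The $Q^{hk}$ are uniformly continuous, $|Q^{hk}|\le\Lambda$, and for some $\nu>0$ the symbol $q(x,\xi)=\sum_{h,k}Q^{hk}(x)\xi_h\xi_k$ satisfies

$$
\operatorname{Re}(q(x,\xi)\eta,\eta)\ge\nu|\xi|^2|\eta|^2\qquad(x,\xi\in\mathbb R^d,\ \eta\in\mathbb C^m).
$$

### The known theorem

In [3] the coefficients are real, and $V$ satisfies one of two hypotheses.

**(V1)** The entries of $V$ lie in $W^{2,\infty}_{\rm loc}$. There are $c_0>0$, $\omega_0\in[0,\pi/2)$ and $\alpha\in(0,1)$ such that:

- $(V\eta,\eta)\ge c_0|\eta|^2$ for $\eta\in\mathbb R^m$;
- $|\operatorname{Im}(V\eta,\eta)|\le\tan(\omega_0)\operatorname{Re}(V\eta,\eta)$ for $\eta\in\mathbb C^m$;
- for all $h,k$, one has $VQ^{hk}=Q^{hk}V$, and $(D_kV)V^{-\alpha}$ and $(D_{hk}V)V^{-\alpha}$ are bounded.

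**(V2)** The entries of $V$ lie in $L^\infty_{\rm loc}$. There are a scalar function $v\in W^{2,\infty}_{\rm loc}$ with $v_0=\inf v>0$, exponents $\alpha,\gamma\in(0,1)$ and $c>0$ such that:

- $v^{-\alpha}D_kv$ and $v^{-\alpha}D_{hk}v$ are bounded for all $h,k$;
- every entry of $V-vI$ has modulus at most $cv^\gamma$.

**Theorem A** (Angiuli–Lorenzi–Mangino [3, Theorem 4.4]). *Assume* (Q) *and either* (V1) *or* (V2). *Then, for every $p\in(1,\infty)$, the operator $(A,\mathcal D_p)$ generates a strongly continuous analytic semigroup on $L^p$. Moreover, there are $c_1,c_2>0$ such that, for all $u\in\mathcal D_p$,*

$$
c_1\big(\|u\|_{W^{2,p}}+\|Vu\|_p\big)\le\|u\|_p+\|Au\|_p\le c_2\big(\|u\|_{W^{2,p}}+\|Vu\|_p\big).\tag{1}
$$

The proof in [3] is the only one I know of. It rests on the Monniaux–Prüss theorem on sums of noncommuting operators [11]. To apply that theorem it needs:

- the resolvent theory of elliptic systems with variable coefficients [2];
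- bounded imaginary powers of such systems [5];
- bounded imaginary powers and fractional-power resolvent estimates for $V$;
- a commutator estimate between the diffusion part and the resolvent of $V$.

A separate perturbation argument then handles (V2).

Related results do not contain Theorem A. The paper [4] allows unbounded, strongly coupled diffusion, but restricts $p$ to an interval around $2$. The papers [1, 8] treat matrix potentials with scalar diffusion.

### What is new

We prove Theorem A without any of the tools just listed, and under a weaker hypothesis. For $\kappa\ge1$, call a matrix $P$ *$\kappa$-sectorial* if

$$
|(P\eta,\eta)|\le\kappa\operatorname{Re}(P\eta,\eta)\qquad(\eta\in\mathbb C^m).
$$

Our hypothesis says that on small balls $V$ is relatively close to a constant sectorial matrix.

**(S)** $V$ is measurable, and there are $\kappa\ge1$ and $\kappa$-sectorial matrices $P_y$, $y\in\mathbb R^d$, with the following property. For every $\delta>0$ there are $r,K>0$ such that

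$$
|(V(x)-P_y)\eta|\le\delta|P_y\eta|+K|\eta|\qquad(|x-y|\le r,\ \eta\in\mathbb C^m).\tag{2}
$$

In particular, (S) implies that $V$ is locally bounded. For a given $\lambda\in\mathbb C$, define the scalar function

$$
Nu=|\lambda||u|+|\lambda|^{1/2}\sum_k|D_ku|+\sum_{h,k}|D_{hk}u|.
$$

**Theorem B.** *Let $Q^{hk}$ and $V$ be complex matrix functions satisfying* (Q) *and* (S), *and let $1<p<\infty$. There are $\omega\ge1$ and $C>0$ such that, whenever $\operatorname{Re}\lambda\ge\omega$, the map $\lambda-A:\mathcal D_p\to L^p$ is bijective and*

$$
\|Nu\|_p+\|Vu\|_p\le C\|(\lambda-A)u\|_p\qquad(u\in\mathcal D_p).\tag{3}
$$

*Consequently, all conclusions of Theorem A hold.*

Sections 2 and 3 prove Theorem B. Section 4 shows that (V1) and (V2) each imply (S).

The idea is to freeze the potential together with the diffusion. The frozen symbol is $\lambda+q(\xi)+P$. Its inverse is controlled by numerical ranges, and these add whether or not the matrices commute. Its $\xi$-derivatives do not contain $P$. The multiplier bounds are therefore independent of the size of $P$, and the unboundedness of $V$ causes no difficulty.

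Freezing coefficients and estimating symbols with a parameter are classical methods; see [2] for systems with bounded coefficients. Multiplier estimates with scalar leading coefficients and an operator-valued zero-order term appear, for example, in [12]. Gregorio, Spina and Tacelli [7] freeze an unbounded scalar potential for $-\Delta^2-V$, where the frozen value acts as a spectral parameter. They then use coverings with variable radii, Agmon's method and approximation by bounded potentials. The observation here is that freezing works for a matrix potential that does not commute with the principal part, and gives Theorem A directly.

### Results used without proof

We use two textbook theorems.

**Mikhlin's theorem** [6, Theorem 6.2.7]. If a smooth scalar function $\mu$ on $\mathbb R^d\setminus\{0\}$ satisfies $|\partial^\beta\mu(\xi)|\le B|\xi|^{-|\beta|}$ for $|\beta|\le\lfloor d/2\rfloor+1$, then the Fourier multiplier with symbol $\mu$ has norm at most $C(d,p)B$ on $L^p(\mathbb R^d)$. We apply this entry by entry to matrix symbols.

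**The half-plane criterion** [9, Section 2.1, in particular Proposition 2.1.11]. Let $G$ be a densely defined operator on a Banach space. If its resolvent set contains a half-plane $\operatorname{Re}\lambda\ge\omega$ on which $\|\lambda(\lambda-G)^{-1}\|$ is bounded, then $G$ generates a strongly continuous analytic semigroup.

Some input of the first kind is unavoidable, since for $A=\Delta-1$ the estimate (1) is the Calderón–Zygmund inequality.

## 2. Constant coefficients

**Lemma 1.** *Let $y\in\mathbb R^d$, let $P$ be a $\kappa$-sectorial matrix, and let $\operatorname{Re}\lambda>0$. Then*

$$
T=\lambda+P-\sum_{h,k}Q^{hk}(y)D_{hk}
$$

*is a bijection from $W^{2,p}$ onto $L^p$, and*

$$
\|Nu\|_p+\|Pu\|_p\le C_0\|Tu\|_p\qquad(u\in W^{2,p}).\tag{4}
$$

*The constant $C_0\ge1$ depends only on $d,m,p,\nu,\Lambda,\kappa$.*

*Proof.* All constants below are independent of $y$, $P$ and $\lambda$. The symbol of $T$ is $a(\xi)=\lambda+q(y,\xi)+P$. For a unit vector $\eta$, put

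$$
z=(a(\xi)\eta,\eta)=\lambda+(q(y,\xi)\eta,\eta)+(P\eta,\eta).
$$

All three summands have nonnegative real part. Hence $\nu|\xi|^2\le|z|$ and $|(P\eta,\eta)|\le\kappa|z|$. It follows that

$$
|\lambda|\le|z|+d\Lambda|\xi|^2+\kappa|z|\le(1+d\Lambda/\nu+\kappa)|z|.
$$

With $\rho=(|\lambda|+|\xi|^2)^{1/2}$, we have shown that $\rho^2\le C|z|\le C|a(\xi)\eta|$. So $R(\xi)=a(\xi)^{-1}$ exists and $|R|\le C\rho^{-2}$.

For a multi-index $\tau\ne0$ we have $\partial^\tau a=\partial_\xi^\tau q$, and so $|\partial^\tau a|\le C\rho^{2-|\tau|}$. Differentiating $aR=I$ gives

$$
\partial^\beta R=-R\sum_{0\ne\tau\le\beta}\binom\beta\tau(\partial^\tau a)(\partial^{\beta-\tau}R)\qquad(\beta\ne0).
$$

By induction, $|\partial^\beta R|\le C_\beta\rho^{-2-|\beta|}$. For $|\sigma|\le2$, the product rule now yields

$$
\big|\partial^\beta\big(|\lambda|^{1-|\sigma|/2}\xi^\sigma R(\xi)\big)\big|\le C'_\beta\rho^{-|\beta|}\le C'_\beta|\xi|^{-|\beta|}.
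$$

Thus $T$ is a bijection of the Schwartz space, whose inverse is the multiplier $R$, and Mikhlin's theorem gives $\|Nu\|_p\le C\|Tu\|_p$ for Schwartz functions $u$. The bound for $Pu$ follows from the identity

$$
Pu=Tu-\lambda u+\sum_{h,k}Q^{hk}(y)D_{hk}u.
$$

By density, (4) holds on $W^{2,p}$. So $T:W^{2,p}\to L^p$ is injective with closed range. The range contains the Schwartz space, and hence equals $L^p$. ∎

## 3. Proof of Theorem B

Write $L=\lambda-A$. Since $V$ is locally bounded, $Lw\in L^p_{\rm loc}$ is defined for every $w\in W^{2,p}$, and compactly supported elements of $W^{2,p}$ belong to $\mathcal D_p$.

### Step 1. The grid and two error bounds

Take $\kappa$ from (S) and $C_0$ from Lemma 1. Put

$$
n=2^d,\qquad\varepsilon=\frac1{4nC_0},\qquad\delta=\frac{\varepsilon}{C_0}.
$$

Choose $r$ and $K$ so that (2) holds. Decrease $r$ so that also $|Q^{hk}(x)-Q^{hk}(y)|\le\delta$ whenever $|x-y|\le r$.

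Tile $\mathbb R^d$ by a grid of half-open cubes $E_j$ of diameter $r$, with centres $y_j$. Let $E_j^*$ be the open concentric cube of twice the side length. Then $E_j^*\subset B(y_j,r)$, and each point lies in at most $n$ of the $E_j^*$. Choose $\varphi_j\in C_c^\infty(E_j^*)$, all translates of one function, with $0\le\varphi_j\le1$ and $\varphi_j=1$ on $E_j$. Define the frozen operators

$$
L_j=\lambda+P_{y_j}-\sum_{h,k}Q^{hk}(y_j)D_{hk}.
$$

We claim that there is $\omega\ge1$ such that, for $\operatorname{Re}\lambda\ge\omega$, all $j$ and all $w\in W^{2,p}$,

$$
\|(L-L_j)w\|_{L^p(E_j^*)}\le\varepsilon\|L_jw\|_p,\tag{5}
$$

$$
|L(\varphi_jw)-\varphi_jLw|\le\varepsilon\,\mathbf 1_{E_j^*}\,Nw\quad\text{a.e.}\tag{6}
$$

If $|\lambda|\ge K/\delta$, then on $E_j^*$ we have

$$
|(L-L_j)w|\le\delta\sum_{h,k}|D_{hk}w|+\delta|P_{y_j}w|+K|w|\le\delta\big(Nw+|P_{y_j}w|\big).
$$

So (5) follows from (4). Next,

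$$
L(\varphi_jw)-\varphi_jLw=-\sum_{h,k}Q^{hk}\big(D_h\varphi_j\,D_kw+D_k\varphi_j\,D_hw+(D_{hk}\varphi_j)w\big).
$$

For $|\lambda|\ge1$ this has modulus at most $C_1|\lambda|^{-1/2}\mathbf 1_{E_j^*}Nw$, with $C_1$ independent of $j$, $w$ and $\lambda$. The claim therefore holds with $\omega=\max\{1,K/\delta,(C_1/\varepsilon)^2\}$.

From now on, $\operatorname{Re}\lambda\ge\omega$.

### Step 2. The estimate

Let $u\in\mathcal D_p$. The function $\varphi_ju$ is supported in $E_j^*$ and $\varepsilon\le1/2$, so (5) gives $\|L_j(\varphi_ju)\|_p\le2\|L(\varphi_ju)\|_p$. By (4) and (6),

$$
\|Nu\|_{L^p(E_j)}\le\|N(\varphi_ju)\|_p\le2C_0\|L(\varphi_ju)\|_p\le2C_0\big\||Lu|+\varepsilon Nu\big\|_{L^p(E_j^*)}.
$$

Summing $p$-th powers over $j$ and using $n^{1/p}\le n$, we get

$$
\|Nu\|_p\le2nC_0\big(\|Lu\|_p+\varepsilon\|Nu\|_p\big)=2nC_0\|Lu\|_p+\tfrac12\|Nu\|_p.
$$

The last term is finite, so $\|Nu\|_p\le4nC_0\|Lu\|_p$. The definition of $L$ gives $|Vu|\le|Lu|+(1+\Lambda)Nu$, and (3) follows.

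The space $\mathcal D_p$ is complete in the norm $\|u\|_{W^{2,p}}+\|Vu\|_p$, because multiplication by $V$ is a closed operator. In this norm $L:\mathcal D_p\to L^p$ is bounded, and by (3) it is bounded below. So $L$ is injective with closed range.

### Step 3. Surjectivity

Let $f\in L^p$ have compact support. Using Lemma 1, put

$$
f_j=\mathbf 1_{E_j}f,\qquad u_j=L_j^{-1}f_j,\qquad u=\sum_j\varphi_ju_j.
$$

The sum is finite, so $u$ has compact support and lies in $\mathcal D_p$. Since $\varphi_jL_ju_j=f_j$, we have $Lu-f=\sum_je_j$, where

$$
e_j=\big(L(\varphi_ju_j)-\varphi_jLu_j\big)+\varphi_j(L-L_j)u_j.
$$

Each $e_j$ vanishes outside $E_j^*$. By (4), (5) and (6),

$$
\|e_j\|_p\le\varepsilon(C_0+1)\|f_j\|_p\le\frac1{2n}\|f_j\|_p.
$$

At most $n$ of the $e_j$ are nonzero at any point. Therefore

$$
\|Lu-f\|_p^p\le n^{p-1}\sum_j\|e_j\|_p^p\le2^{-p}\|f\|_p^p.
$$

The remainder $f-Lu$ again has compact support, so we may apply the same construction to it. After $\ell$ rounds, the sum $U_\ell\in\mathcal D_p$ of the functions obtained satisfies $\|f-LU_\ell\|_p\le2^{-\ell}\|f\|_p$. Hence the range of $L$ is dense. By Step 2 it is all of $L^p$.

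### Step 4. Conclusion

The domain $\mathcal D_p$ contains $C_c^\infty$, so it is dense in $L^p$. For $\operatorname{Re}\lambda\ge\omega$ the operator $\lambda-A$ is bijective, and (3) gives $\|\lambda(\lambda-A)^{-1}\|\le C$. By the half-plane criterion, $(A,\mathcal D_p)$ generates a strongly continuous analytic semigroup.

The left inequality in (1) follows from (3) with $\lambda=\omega$. The right one holds because the $Q^{hk}$ are bounded. ∎

## 4. Proof of Theorem A

**Lemma 2.** *Let $V$ be a locally Lipschitz matrix function. Suppose that, for some $b>0$,*

$$
|(D_kV)(x)\eta|\le b|V(x)\eta|\quad\text{for a.e. }x\text{ and all }k,\eta.\tag{7}
$$

*Then for every $\delta>0$ there is $r>0$ such that*

$$
|(V(x)-V(y))\eta|\le\delta|V(y)\eta|\qquad(|x-y|\le r,\ \eta\in\mathbb C^m).
$$

*In particular, if all $V(y)$ are $\kappa$-sectorial for one $\kappa$, then* (S) *holds with $P_y=V(y)$.*

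*Proof.* Fix $y$ and $\eta$, and let $M=\max_{|x-y|\le r}|(V(x)-V(y))\eta|$. By (7), the partial derivatives of $V(\cdot)\eta$ are bounded on this ball by $b(M+|V(y)\eta|)$. The mean value inequality gives

$$
M\le\sqrt d\,br\,\big(M+|V(y)\eta|\big).
$$

Choosing $r$ with $\sqrt d\,br=\delta/(1+\delta)$ gives $M\le\delta|V(y)\eta|$. ∎

**(V1) implies (S).** Since $V$ is real, splitting $\eta$ into real and imaginary parts shows that $\operatorname{Re}(V\eta,\eta)\ge c_0|\eta|^2$ on $\mathbb C^m$. Thus each $V(x)$ is $\kappa$-sectorial with $\kappa=1/\cos\omega_0$, and $|(t+V(x))^{-1}|\le(t+c_0)^{-1}$ for $t\ge0$. For $0<s<1$, the defining formula

$$
V(x)^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-s}(t+V(x))^{-1}\,dt
$$

therefore gives $|V(x)^{-s}|\le c_0^{-s}$. Hence

$$
(D_kV)V^{-1}=\big((D_kV)V^{-\alpha}\big)V^{-(1-\alpha)}
$$

is bounded. This is (7), and Lemma 2 applies.

**(V2) implies (S).** Take $P_y=v(y)I$, which is $1$-sectorial, and let $0<\delta\le1$. We have $|D_kv|\le Cv^\alpha\le Cv_0^{\alpha-1}v$. Lemma 2, applied to $vI$, gives $r>0$ such that $|v(x)-v(y)|\le\delta v(y)$ for $|x-y|\le r$. Since $\gamma<1$, there is $K$ with $mc\,t^\gamma\le\delta t+K$ for all $t\ge0$. Hence, for $|x-y|\le r$,

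$$
|V(x)-v(y)I|\le mc\,v(x)^\gamma+\delta v(y)\le\delta v(x)+K+\delta v(y)\le3\delta v(y)+K.
$$

This is (2) with $3\delta$ in place of $\delta$, which suffices because $\delta$ is arbitrary.

In both cases Theorem B applies. This proves Theorem A. ∎

## 5. Two remarks

**Theorem B is strictly more general than Theorem A.** Let $m=2$ and

$$
Q^{hk}=\delta_{hk}\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad V(x)=\begin{pmatrix}1+e^{x_1}&0\\0&1\end{pmatrix}.
$$

Then (Q) holds, $V$ is $1$-sectorial, and (7) holds with $b=1$. So Theorem B applies.

Hypothesis (V1) fails for two reasons: $V$ does not commute with $Q^{11}$, and $(D_1V)V^{-\alpha}$ is unbounded for every $\alpha<1$. Hypothesis (V2) fails because $|1-v|\le cv^\gamma$ would force $v$, and then $V$, to be bounded.

**Scalar equations.** For scalar equations, the known condition $|\nabla V|\le\theta V^{3/2}+C$ with $\theta$ small allows faster variation than (7); see [10] and the discussion in [7]. Theorem B does not supersede those results.
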